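\documentclass[12pt, a4paper, oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb, geometry, hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}

\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Regular and polynomial images over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    We characterize the images of regular maps from affine spaces over a $p$-adic field.
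    In particular, a semialgebraic set with nonempty interior is such an image if and only if its interior is dense in it, and it is a polynomial image of the unit ball if and only if it is moreover compact.
    The numbers of variables that we obtain are optimal.
    We also determine all value sets of $p$-adic polynomials.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

In real algebraic geometry, Gamboa asked in 1990 which semialgebraic sets are images of $\bR^m$ under polynomial maps.
Fernando and Gamboa \cite{FG03, FG06} studied this question and its variant for regular maps, and Fernando and Ueno \cite{FU23} studied polynomial images of a closed ball.
Fernando gave complete answers for polynomial and regular images of dimension one \cite{Fer14} and for Nash images \cite{Fer18}.
Macintyre's theorem \cite{Mac76, PR84} says that images of polynomial maps over a $p$-adic field are semialgebraic as well, so the same three questions arise there.

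\begin{definition}
    \label{definition:semialgebraic}
    Let $K$ be a finite extension of $\bQ_p$.\footnote{We write $\cO$ for the valuation ring of $K$, $\varpi$ for a uniformizer and $|\cdot|$ for the maximum norm on $K^n$. Varieties and morphisms are defined over $K$, and varieties may be reducible. Topological terms refer to the $p$-adic topology unless we say ``Zariski''. Analytic means locally analytic.}
    \begin{enumerate}[leftmargin=*]
        \item A set $S\subset K^n$ is \emph{semialgebraic} if there are polynomials $f_1,\ldots,f_k$ and an integer $e\geq 1$ such that the condition $y\in S$ depends only on the classes of $f_1(y),\ldots,f_k(y)$ in the finite set $K/(K^\times)^e$.
        A subset of $\bP^n(K)$ is semialgebraic if it is so in each standard chart.
        \item The \emph{dimension} of $S$ is that of its Zariski closure.
        We say that $S$ is \emph{pure dimensional} if all its nonempty relatively open subsets have the same dimension.
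        \item A map $A\to\bP^n(K)$ from an open set $A\subset K^m$ is \emph{regular} if it is induced by a morphism from a Zariski open set $V\subset\bA^m$ with $A\subset V(K)$.
        A \emph{regular image} is the image of a regular map from some $K^m$.
    \end{enumerate}
\end{definition}

Two kinds of parametrization are known for $p$-adic semialgebraic sets.
Denef and van den Dries \cite{DvdD88} developed analytic uniformization, and Cluckers \cite{Clu01} showed that two infinite semialgebraic sets of the same dimension are in semialgebraic bijection.
The maps in these results are in general not given by rational functions, and we know of no previous treatment of the three questions over $K$.

Our main result answers the question for regular maps.
It says that a pure dimensional set can be parametrized exactly as soon as it can be approximated by the values of one rational map to its Zariski closure.

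\begin{theorem}
    \label{theorem:regular}
    For a nonempty semialgebraic set $S\subset\bP^n(K)$ of dimension $d$ with Zariski closure $X$, the following are equivalent:
    \begin{enumerate}
        \item $S$ is a regular image.
        \item $S$ is the image of a regular map from $K^{d+1}$.
        \item $S$ is pure dimensional, and there is a morphism $\rho:V\to X$ from a Zariski open subset $V$ of an affine space such that $S\subset\overline{\rho(V(K))}$.
    \end{enumerate}
\end{theorem}

The number $d+1$ cannot be lowered for any $d\geq 1$ (Remark \ref{remark:sharp}).
If $X$ is rational over $K$, or only retract rational, then the $K$-points of a dense Zariski open subset of $X$ lie in a single set $\rho(V(K))$.
Hence no condition other than pure dimensionality remains.

\begin{corollary}
    \label{corollary:rational}
    A nonempty semialgebraic set whose Zariski closure is retract rational over $K$ is a regular image if and only if it is pure dimensional.
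    In particular, a semialgebraic set $S\subset K^n$ with nonempty interior is a regular image if and only if its interior is dense in $S$.
\end{corollary}

For irrational varieties there is an arithmetic condition: a regular image in a smooth projective variety $Y$ lies in one $R$-equivalence class, as one sees by restricting the map to lines.
Let us say that $Y$ \emph{has rational sprays} (cf.\ \cite{Gro89}) if there is a rational map $s:Y\times\bA^k\dashrightarrow Y$ with the following property.
For each $y\in Y(K)$ there is $v\in K^k$ such that $s$ is defined at $(y,v)$, $s(y,v)=y$ and $s(y,\cdot)$ is smooth at $v$.
Smooth cubic hypersurfaces of dimension at least two with a $K$-point are examples (Example \ref{example:sprays}).

Suppose that $Y$ is geometrically integral and has rational sprays, and let $C\subset Y(K)$ be an $R$-equivalence class.
Then $Y$ is unirational.
By Koll\'ar's theorems on smooth projective rationally connected varieties, $C$ is compact \cite{Kol99} and each finite subset of $C$ lies in $c(\bP^1(K))$ for a morphism $c:\bP^1\to Y$ \cite[Theorem 23]{Kol04}.
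We can now cover by finitely many slices and interpolate them along a line, as in \cite{Kus22}.
Namely, $C$ is covered by the images of finitely many maps $s(y_j,\cdot)$ with $y_j\in C$.
If we choose $c$ with all $y_j\in c(\bA^1(K))$, then the image of $\rho(t,v)=s(c(t),v)$ contains $C$.
Theorem \ref{theorem:regular} therefore gives the next result.

\begin{corollary}
    \label{corollary:sprays}
    Let $Y$ be a smooth projective geometrically integral variety which has rational sprays.
    A Zariski dense semialgebraic subset of $Y(K)$ is a regular image if and only if it is pure dimensional and lies in one $R$-equivalence class.
\end{corollary}

For polynomial maps on the unit ball, the answer for sets with interior points needs no additional variable.

\begin{theorem}
    \label{theorem:ball}
    For a set $S\subset K^n$ with nonempty interior, the following are equivalent:
    \begin{enumerate}
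        \item $S=P(\cO^m)$ for some $m$ and some polynomial map $P:K^m\to K^n$.
        \item $S=P(\cO^n)$ for some polynomial map $P:K^n\to K^n$.
        \item $S$ is compact, semialgebraic and equal to the closure of its interior.
    \end{enumerate}
\end{theorem}

For polynomial maps on the whole of $K^m$ our answer is partial.
We settle the case where the target is a line, and we do not obtain a characterization for targets of higher dimension.

\begin{theorem}
    \label{theorem:values}
    A set $S\subset K$ is the set of values of a nonconstant polynomial on some $K^m$ if and only if it is semialgebraic, unbounded and has no isolated point.
    In this case one can take $m=2$.
\end{theorem}

\section{Polynomial charts}
\label{section:charts}

The aim of this section is to reparametrize algebraic maps so that they become polynomial (Proposition \ref{proposition:chart}).
We use the following standard facts.
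Sets defined from semialgebraic sets by first order formulas, such as closures, images and preimages, are semialgebraic \cite{Mac76, PR84}.
A semialgebraic surjection has a semialgebraic section \cite{vdD84}, and semialgebraic bijections preserve dimension \cite{vdD89}.
The $e$-th powers of units contain a neighborhood of $1$, and there is a finite set $\Gamma_e\subset\cO\setminus\{0\}$ such that
\begin{equation}
    \label{equation:cosets}
    \cO=\{\gamma t^{e}:\gamma\in\Gamma_e,\ t\in\cO\}.
\end{equation}

We also fix two auxiliary functions.
Let $N_r$ be the norm form, in an integral basis, of the unramified extension of $K$ of degree $r$.
It satisfies $|N_r(z)|=|z|^r$ for $z\in K^r$.
The function
\[
    \beta(t)=\frac{t}{1-\varpi t^2}
\]
is regular on $K$, vanishes only at $0$ and satisfies $|\beta|\leq 1$.
Hensel's lemma gives $\beta(\cO)=\cO$, so $\beta(K)=\cO$.

A \emph{ball} is a set $B=b+\varpi^r\cO^n$ with $b\in K^n$ and $r\in\bZ$.
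We denote by $A(B)$ the Banach algebra of power series in $\varpi^{-r}(z-b)$ whose coefficients tend to zero, with the Gauss norm $\|\cdot\|$.
The first lemma is a form of Tougeron's implicit function theorem.

\begin{lemma}[{cf.\ \cite[Chapter III]{Tou72}}]
    \label{lemma:Tougeron}
    Let $\phi$ be an $n$-tuple of power series in $n$ variables with Jacobian determinant $J$.
    \begin{enumerate}[leftmargin=*]
        \item If $\phi$ and $w$ converge near $0$ and $w$ vanishes to order at least two at $0$, then $\phi+J^2w=\phi\circ\tau$ for an analytic germ $\tau$ tangent to the identity.
        The Jacobian determinant of $\phi+J^2w$ is $J$ times a unit.
        \item If $\phi\in A(B)^n$, then for every sufficiently small $w\in A(B)^n$ there is an analytic automorphism $\tau$ of $B$ such that $\phi+J^2w=\phi\circ\tau$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Taylor's formula gives $\phi(z+Jv)=\phi(z)+J\,D\phi(z)\,v+J^2E(z,v)$, where $E$ has order at least two in $v$.
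    Thus $\tau=z+Jv$ is a solution provided that
    \begin{equation}
        \label{equation:fixed}
        v=\adj(D\phi)\,(w-E(z,v)).
    \end{equation}
    In (1), the implicit function theorem solves \eqref{equation:fixed} with $v$ of order at least two.
    The last assertion holds because $J\circ\tau=J\cdot(1+O(v))$.
    In (2), we rescale so that $B=\cO^n$ and $\|\phi\|\leq 1$.
    Then $E$ has integral coefficients.
    For $\|w\|\leq|\varpi|$, the right side of \eqref{equation:fixed} is a contraction of $\{v\in A(B)^n:\|v\|\leq|\varpi|\}$.
    The resulting $\tau$ is congruent to the identity modulo $\varpi$, hence is an automorphism.
\end{proof}

\begin{lemma}[{cf.\ \cite{Ami64}}]
    \label{lemma:Runge}
    \leavevmode
    \begin{enumerate}[leftmargin=*]
        \item If $B_1,\ldots,B_l\subset K^n$ are distinct balls of the same radius, then the polynomials are dense in $A(B_1)\times\cdots\times A(B_l)$.
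        \item Every nonempty compact open set $W\subset K^n$ is the image of $\cO^n$ under a polynomial map whose Jacobian determinant has no zero on $\cO^n$.
        In particular, $W$ is the image of a regular map from $K^n$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (1) The polynomials are dense in each factor, so it suffices to approximate the idempotents.
    After scaling, the balls are cosets of $\varpi^r\cO^n$ in $\cO^n$, and by taking products we may assume $n=1$.
    Let $b_j$ run over representatives of all cosets, and set $\ell_i=\prod_{j\neq i}(z-b_j)/(b_i-b_j)$.
    On the coset of $b_i$ we have $\|\ell_i-1\|<1$.
    Since $\prod_{j\neq i}|b_i-b_j|$ is independent of $i$, on the coset of any other $b_j$ we have $\|\ell_i\|=|\varpi|^r/|b_i-b_j|<1$.
    Iterating $\ell\mapsto3\ell^2-2\ell^3$ makes these errors tend to zero.

    (2) Write $W$ as a finite union of balls and divide $\cO^n$ into at least as many balls of equal radius.
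    There is a surjection $\cO^n\to W$ which is affine and injective on each piece.
    Approximate it by (1) and apply Lemma \ref{lemma:Tougeron} (2) with constant $J$.
    For the last assertion, compose with $\beta\times\cdots\times\beta$.
\end{proof}

Next we need a weak version of Gabber's presentation lemma \cite{CTHK97}.
The idea of using such a projection to prescribe a rational map along a thickened divisor appears in the work of Banecki \cite{Ban24}.

\begin{lemma}
    \label{lemma:presentation}
    Let $U$ be a smooth irreducible affine variety of dimension $n\geq 1$, and let $0\neq g\in K[U]$ vanish to order at least two at $a\in U(K)$.
    Then there exist a morphism $(x,y):U\to\bA^{n-1}\times\bA^1$ which is \'etale at $a$ and sends $a$ to $0$, a polynomial $q\in K[x]$ with $q(0)=1$, and a polynomial $h\in K[x,y]$ monic in $y$, such that
    \[
        h(x,y)\in gK[U],\qquad q(x)K[U]\subset K[x,y]+gK[U].
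    \]
\end{lemma}

\begin{proof}
    Embed $U$ in an affine space with $a$ at the origin, and let $x_1,\ldots,x_{n-1}$ be general linear forms.
    Then $R=K[U]/(g)$ is finite over $K[x]$ by Noether normalization, and $C=U\cap\{x=0\}$ is a smooth curve by Bertini's theorem.
    The algebra $R/xR$ is that of a finite subscheme of $C$.
    It is thus a product of algebras $K_j[t]/(t^{k_j})$ with $K_j$ finite over $K$.
    As $K$ has characteristic zero, it is generated by the class of one element $y\in K[U]$, and we may assume $y(a)=0$.
    The factor at $a$ has length at least two, so $y$ is a uniformizer of $C$ at $a$ and $(x,y)$ is \'etale there.
    Nakayama's lemma, applied to the cokernel of $K[x,y]\to R$, gives $q$.
    An integral equation for $y\in R$ over $K[x]$ gives $h$.
\end{proof}

The denominator $q$ will be removed by an elementary substitution.

\begin{lemma}
    \label{lemma:substitution}
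    Let $h\in K[x,y]$ be monic of degree $k\geq 1$ in $y$, let $0\neq q\in K[x]$ and $\epsilon\in K^\times$, and set $\sigma(x,y)=(x,y+\epsilon/q(x))$.
    Then $h'=q^k\cdot(h\circ\sigma)$ is a polynomial, and $q$ is invertible in $K[x,y]/(h')$.
\end{lemma}

\begin{proof}
    If $h=\sum_j c_j(x)y^j$, then $h'=\sum_j c_jq^{k-j}(qy+\epsilon)^j\equiv\epsilon^k$ modulo $q$.
\end{proof}

\begin{proposition}
    \label{proposition:chart}
    Let $U$ be a smooth variety of pure dimension $n\geq 1$, let $\kappa:U\to\bA^n$ be a morphism which is \'etale on a dense Zariski open subset, and let $\Omega\subset U(K)$ be a nonempty compact open set.
    Then there is a surjective local analytic isomorphism $\theta:\cO^n\to\Omega$ such that $\kappa\circ\theta$ is a polynomial map.
\end{proposition}

\begin{proof}
    Fix $a\in\Omega$.
    On an irreducible affine neighborhood of $a$ with \'etale coordinates, let $J\neq0$ be the Jacobian determinant of $\kappa$.
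    Apply Lemma \ref{lemma:presentation} to $g=g_0J^2$, where $g_0\neq0$ vanishes to order at least two at $a$.
    We obtain $Q\in K[x,q^{-1},y]^n$ with $Q\equiv\kappa$ modulo $g$.
    Use $(x,y)$ as analytic coordinates near $a$; this changes $J$ by a unit.
    By Lemma \ref{lemma:Tougeron} (1), $Q=\kappa\circ\theta_a$ for a germ of an analytic isomorphism $\theta_a:(K^n,0)\to(\Omega,a)$, and the square of the Jacobian determinant of $Q$ divides the germ of $h$.
    Multiply the coordinates by a power of $\varpi$ so that all these germs and $1/q$ converge on $\cO^n$, and normalize $h$ to be monic again.

    By compactness, finitely many of these charts cover $\Omega$.
    We translate the $i$-th chart by $a_i\in K$ in the $y$-direction, so that its domain becomes $B_i=\cO^{n-1}\times(a_i+\cO)$.
    We then have local analytic isomorphisms $\theta_i:B_i\to\Omega$ whose images cover $\Omega$, polynomials $q_i\in K[x]$ invertible in $A(\cO^{n-1})$, and polynomials $h_i\in K[x,y]$ monic of degree $k_i\geq1$ in $y$, such that
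    \[
        Q_i=\kappa\circ\theta_i\in K[x,q_i^{-1},y]^n,\qquad h_i\in(\det DQ_i)^2A(B_i).
    \]
    For $i\neq j$, the restriction of $h_j$ to $B_i$ and the resultant $r_{ij}\in K[x]$ of $h_i$ and $h_j$ with respect to $y$ are polynomials in $a_i-a_j$.
    Their leading terms are $(a_i-a_j)^{k_j}$ and $\pm(a_i-a_j)^{k_ik_j}$.
    We choose the $a_i$ so far apart that the $B_i$ are disjoint, $h_j$ is invertible in $A(B_i)$, and $r_{ij}$ is invertible in $A(\cO^{n-1})$.

    Set $q=\prod_iq_i\prod_{i<j}r_{ij}$ and $h=\prod_ih_i$.
    The $h_i$ are pairwise comaximal in $K[x,q^{-1},y]$, so there is $Q\in K[x,q^{-1},y]^n$ with $Q\equiv Q_i$ modulo $h_i$ for all $i$.
    Take $\epsilon\in K^\times$ with $\|\epsilon/q\|\leq1$, and let $\sigma$ and $h'$ be as in Lemma \ref{lemma:substitution}.
    The map $\sigma$ has Jacobian determinant one and induces an automorphism of each $A(B_i)$.
    Since $q$ is invertible modulo $h'$, there is $P_0\in K[x,y]^n$ which is congruent to $Q\circ\sigma$ modulo $h'$ in $K[x,q^{-1},y]^n$.
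    In $A(B_i)$, the elements $h'$ and $h_i\circ\sigma$ differ by a unit.
    Hence
    \[
        P_0-Q_i\circ\sigma=h'w_i\quad\text{with}\quad w_i\in A(B_i)^n.
    \]

    By Lemma \ref{lemma:Runge} (1), there is a polynomial map $w$ arbitrarily close to $w_i$ on every $B_i$.
    The polynomial map $P=P_0-h'w$ equals $Q_i\circ\sigma+h'(w_i-w)$ on $B_i$, and $h'$ is divisible in $A(B_i)$ by the square of the Jacobian determinant of $Q_i\circ\sigma$.
    Lemma \ref{lemma:Tougeron} (2) gives automorphisms $\tau_i$ of $B_i$ such that
    \[
        P|_{B_i}=\kappa\circ\theta_i\circ\sigma\circ\tau_i.
    \]
    The maps $\theta_i\circ\sigma\circ\tau_i$ define a surjective local analytic isomorphism $\bigcup_iB_i\to\Omega$.
    We obtain $\theta$ by composing it with the polynomial map $\cO^n\to\bigcup_iB_i$ of Lemma \ref{lemma:Runge} (2).
\end{proof}

The same substitution controls the number of variables.

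\begin{lemma}
    \label{lemma:variables}
    If the image of a regular map $F$ from $K^m$ has dimension $d$, then there is a polynomial map $\psi:K^{d+1}\to K^m$ such that $F\circ\psi$ has the same image as $F$.
\end{lemma}

\begin{proof}
    The image of a semialgebraic section of $F$ lies in a closed subvariety $Z\subset\bA^m$ of dimension $d$.
    It suffices to show that for any closed subvariety $Z$ of dimension at most $d$ there is a polynomial map $\psi$ with $Z(K)\subset\psi(K^{d+1})$.
    We use induction on $d$.
    The case $d=0$ is Lagrange interpolation.

    Let $d\geq1$.
    We may assume that the union $Z_1$ of the $d$-dimensional components of $Z$ is nonempty.
    By Noether normalization and the primitive element theorem, a dense Zariski open subset $Z_1'\subset Z_1$ is isomorphic to $\{h=0,\ q\neq0\}\subset\bA^{d}\times\bA^1$, where $h\in K[x,y]$ is monic in $y$ and $0\neq q\in K[x]$.
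    Shrinking $Z_1'$, we may assume that $x_1$ divides $q$.
    By Lemma \ref{lemma:substitution}, $Z_1'$ is isomorphic to the closed hypersurface $H=\{h'=0\}\subset\bA^{d+1}$, which does not meet the hyperplane $L=\{x_1=0\}$.
    The Zariski closure of $Z\setminus Z_1'$ has dimension less than $d$, so its $K$-points are covered by a polynomial map from $L(K)\cong K^d$.
    The resulting morphism $H\sqcup L\to\bA^m$ extends to $\bA^{d+1}$.
\end{proof}

\section{Proofs of Theorems \ref{theorem:regular} and \ref{theorem:ball}}
\label{section:regular}

We begin with bounded sets whose interior is dense.
Resolution of singularities uniformizes their closures, as in \cite{DvdD88}.
We add one parameter which pushes every point into the interior at a controlled rate.

\begin{lemma}
    \label{lemma:uniformization}
    Let $T\subset K^n$ be a nonempty bounded semialgebraic set whose interior is dense in $T$.
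    Then there exist a smooth affine variety $U$ of pure dimension $n+1$, a smooth morphism $\lambda:U\to\bA^1$, a morphism $\kappa:U\to\bA^n$, a compact open set $\Omega\subset U(K)$, and constants $c>0$ and $L\geq1$ with the following properties, where $U_0=\lambda^{-1}(0)$ and $\Omega_0=\Omega\cap U_0(K)$.
    \begin{enumerate}
        \item $\kappa|_{U_0}$ is \'etale on a dense Zariski open subset of $U_0$, and $\kappa(\Omega_0)=\overline T$.
        \item If $u\in\Omega\setminus\Omega_0$ and $|y-\kappa(u)|\leq c|\lambda(u)|^L$, then $y\in T$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Let the nonzero polynomials $f_1,\ldots,f_k$ and the integer $e$ describe $T$ as in Definition \ref{definition:semialgebraic}.
    Set $f=f_1\cdots f_k$ and $T^\circ=T\cap\{f\neq0\}$.
    By assumption $T^\circ$ is dense in $T$.
    Polynomials are bounded and Lipschitz on bounded sets.
    Hence there is $c_0>0$ such that all $f_j(y')/f_j(y)$ are $e$-th powers of units whenever $y\in T^\circ$ and $|y'-y|\leq c_0|f(y)|$.
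    Such a point $y'$ lies in $T$.

    By Hironaka's theorem \cite{Hir64}, there is a proper birational morphism $\mu:Y\to\bA^n$ from a smooth variety, an isomorphism over $\{f\neq0\}$, such that $f\circ\mu$ has simple normal crossings.
    The closure $C$ of $\mu^{-1}(T^\circ)$ in $Y(K)$ is compact, and $\mu(C)=\overline T$.
    Each $a\in C$ has an affine neighborhood $Y_a$ with \'etale coordinates $t=(t_1,\ldots,t_n)$ vanishing at $a$, in which every $f_j\circ\mu$ is a unit times a monomial.
    After rescaling, $t$ maps a compact open neighborhood $M_a$ of $a$ bijectively onto $\cO^n$, and the classes of these units modulo $e$-th powers are constant on $M_a$.

    Call $\gamma\in(\Gamma_{2e})^n$ \emph{admissible} if the point of $M_a$ with coordinates $\gamma$ lies in $\mu^{-1}(T^\circ)$.
    For such $\gamma$ set
    \[
        U_{a,\gamma}=\left\{(y,v,\lambda)\in Y_a\times\bA^n\times\bA^1:t_i(y)=\gamma_i(v_i^2-\varpi\lambda^2)^e,\ i=1,\ldots,n\right\}.
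    \]
    This variety is affine and \'etale over $\bA^n\times\bA^1$.
    Define $\kappa(y,v,\lambda)=\mu(y)$, and let $\Omega_{a,\gamma}$ consist of the points with $y\in M_a$ and $(v,\lambda)\in\cO^{n+1}$.
    The fiber $\{\lambda=0\}$ is finite and flat over $Y_a$, so $\kappa$ is generically \'etale on each of its components.

    At a point of $\Omega_{a,\gamma}$ with $\lambda\neq0$, we have $|v_i^2-\varpi\lambda^2|\geq|\varpi||\lambda|^2$, and $t_i(y)$ has the class of $\gamma_i$.
    Thus $\mu(y)\in T^\circ$, and $|f(\mu(y))|$ is bounded below by a constant times a power of $|\lambda|$.
    This gives (2), and by continuity $\kappa(\Omega_{a,\gamma})\subset\overline T$.
    By \eqref{equation:cosets}, the points with $\lambda=0$, for all admissible $\gamma$, project onto a compact subset of $M_a$ containing every point of $M_a\cap\mu^{-1}(T^\circ)$ with $t_1\cdots t_n\neq0$.
    This compact set therefore contains $M_a\cap C$.
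    Cover $C$ by finitely many $M_a$, and take the disjoint unions of the corresponding $U_{a,\gamma}$ and $\Omega_{a,\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:ball}]
    Assume (1).
    Then $S$ is compact and semialgebraic.
    Since $S$ has an interior point, $P$ is dominant, hence submersive on a dense open subset of $\cO^m$.
    The image of this subset is open in $K^n$ and dense in $S$, which gives (3).
    If (3) holds, apply Lemma \ref{lemma:uniformization} to $T=S$ and then Proposition \ref{proposition:chart} to $\kappa|_{U_0}$ and $\Omega_0$.
    This gives (2), and (2) implies (1).
\end{proof}

To reach sets which are not closed, we turn the pushing parameter into a free variable.

\begin{lemma}
    \label{lemma:bounded}
    Every set $T$ as in Lemma \ref{lemma:uniformization} is a regular image.
\end{lemma}

\begin{proof}
    Embed $U$ as a closed subvariety of $\bA^m$, and extend $\kappa$ and $\lambda$ to polynomial maps.
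    Let $I=(g_1,\ldots,g_r)\subset K[z,s]$ be the ideal of $U_0\times\{0\}\subset\bA^m\times\bA^1$.
    Set $\nu=N_r(g_1,\ldots,g_r)\in I$ and $\delta=\max_i|g_i|$, so that $|\nu|=\delta^r$.
    Fix an integer $M>rL$.
    Since $\lambda$ is smooth, the inclusion $U_0\to U$ extends to a morphism $\operatorname{Spec}K[z,s]/I^M\to U$ which pulls $\lambda$ back to $\nu$.
    Represent it by a polynomial map $\psi:\bA^{m+1}\to\bA^m$.
    Then $\psi(z,0)=z$ for $z\in U_0$, $\lambda\circ\psi-\nu\in I^M$, and $\psi$ pulls the equations of $U$ back into $I^M$.

    The variety $U$ is smooth and $\Omega$ is a neighborhood in $U(K)$ of the compact set $\Omega_0$.
    The implicit function theorem therefore gives a constant $C$ with the following property.
    For every $(z,s)$ close enough to $\Omega_0\times\{0\}$ there is $u\in\Omega$ with $|\psi(z,s)-u|\leq C\delta^M$.
    After enlarging $C$, we also have
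    \[
        |\lambda(u)-\nu(z,s)|\leq C\delta^M,\qquad|\kappa(\psi(z,s))-\kappa(u)|\leq C\delta^M.
    \]
    If $\delta$ is small and nonzero, then $|\lambda(u)|=\delta^r$ and $C\delta^M\leq c|\lambda(u)|^L$, so $\kappa(\psi(z,s))\in T$ by Lemma \ref{lemma:uniformization} (2).
    Set $P=\kappa\circ\psi$.
    Since $s\in I$, we have found a compact open neighborhood $W\subset K^m$ of $\Omega_0$ and $\eta\in K^\times$ such that
    \begin{equation}
        \label{equation:push}
        P\bigl(W\times(\eta\cO\setminus\{0\})\bigr)\subset T\subset P(W\times\{0\}).
    \end{equation}

    Take a regular surjection $\alpha:K^m\to W$ (Lemma \ref{lemma:Runge}), and consider the semialgebraic set $Z=\{z\in K^m:P(\alpha(z),0)\in T\}$.
    There is a polynomial $G(z,w)$ whose zero set projects onto $Z$.
    Indeed, a condition $f(z)\in b(K^\times)^e$ is expressed by the equations $f(z)=bw_1^e$ and $w_1w_2=1$.
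    Intersections are expressed by means of norm forms, and unions by products.
    Define a regular map by
    \[
        F(z,w)=P\bigl(\alpha(z),\,\eta\,\beta(G(z,w))\bigr).
    \]
    By \eqref{equation:push}, it maps $\{G\neq0\}$ into $T$ and $\{G=0\}$ onto $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:regular}]
    Conditions (1) and (2) are equivalent by Lemma \ref{lemma:variables}.
    Suppose that $S=F(K^m)$ with $F$ regular.
    Nonempty open subsets of $K^m$ are Zariski dense.
    Hence $F$ is induced by a morphism to $X$, and every nonempty relatively open subset of $S$ is Zariski dense in $X$.
    This gives (3).

    Assume (3), with $V\subset\bA^m$.
    Then $\rho$ is dominant and $X$ is irreducible.
    We first construct a regular map $\sigma:\cO^{m+1}\to X(K)$ whose image contains $S$.
    Take a smooth projective variety $Y$ with a birational morphism $Y\to\bP^m$ such that $\rho$ induces a morphism $\bar\rho:Y\to X$.
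    The compact set $\bar\rho(Y(K))$ contains a dense subset of $\rho(V(K))$, so it contains $S$.
    Let
    \[
        U=Y\times_{\bP^m}(\bA^{m+1}\setminus\{0\}),
    \]
    and let $\kappa:U\to\bA^{m+1}$ be the projection, which is birational.
    The set $\Omega=\{u\in U(K):|\kappa(u)|=1\}$ is compact and open, and it projects onto $Y(K)$.
    Proposition \ref{proposition:chart} gives an analytic surjection $\theta:\cO^{m+1}\to\Omega$ such that $P=\kappa\circ\theta$ is a dominant polynomial map.

    The rational map $\kappa^{-1}\circ P$ is defined at every $b\in\cO^{m+1}$.
    To see this, let $f$ be a regular function on an affine neighborhood of $\theta(b)$, and write $f\circ\kappa^{-1}\circ P=f_1/f_2$ with polynomials $f_1$ and $f_2$.
    Then $f_1=f_2\cdot(f\circ\theta)$ near $b$.
    Thus $f_2$ divides $f_1$ in the completed local ring of $\bA^{m+1}$ at $b$, and by faithful flatness also in the local ring itself.
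    It follows that the composition $\sigma$ of $\theta$ with $U\to Y\to X$ is regular, and its image is $\bar\rho(Y(K))\supset S$.

    Describe $S$ as in Definition \ref{definition:semialgebraic} in a standard chart meeting $X$.
    Let $X'$ be the dense Zariski open subset of $X$ in this chart where none of those $f_j$ which are not identically zero on $X$ vanishes.
    The classes of all $f_j$ are locally constant on $X'(K)$, so $S'=S\cap X'(K)$ is open in $X(K)$.
    Since $S$ is pure dimensional, $S'$ is dense in $S$.
    Set
    \[
        T'=\sigma^{-1}(S'),\qquad T=\overline{T'}\cap\sigma^{-1}(S)\subset\cO^{m+1}.
    \]
    Then $T$ is bounded and semialgebraic, and the open set $T'$ is dense in it.
    The compact set $\sigma(\overline{T'})$ contains $S'$, hence $S$.
    Therefore $\sigma(T)=S$, and (1) follows from Lemma \ref{lemma:bounded}.
\end{proof}

\begin{example}
    \label{example:sprays}
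    Corollary \ref{corollary:sprays} applies in the following two cases.
    \begin{enumerate}[leftmargin=*]
        \item Let $Y\subset\bP^n$ admit a dominating spray $E\to Y$ in the sense of Gromov \cite{Gro89}, defined over $K$.
        All $K$-points of $Y$ lie in the affine open set $\{N_{n+1}\neq0\}$.
        On this set $E$ is a quotient of a trivial bundle, which gives the required rational map.
        \item Let $Y$ be a smooth cubic hypersurface of dimension at least two with a $K$-point.
        There is a dominant rational map $x:\bA^k\dashrightarrow Y$ \cite{Kol02}.
        We compose third point involutions, as Kaliman and Zaidenberg do over algebraically closed fields \cite{KZ24}.
        Write $a*b$ for the third point of $Y$ on the line through $a$ and $b$, and set $s(y,v,v')=x(v')*(x(v)*y)$.
        Given $y$, choose $v\in K^k$ general.
        Then $x$ is smooth at $v$, and the line through $y$ and $x(v)$ meets $Y$ in three distinct points $y$, $x(v)$ and $y'$.
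        The involution $a\mapsto a*y'$ is defined at $x(v)$ and at $y$ and exchanges them.
        Hence $s(y,v,v)=y$ and $s(y,\cdot,\cdot)$ is smooth at $(v,v)$.
    \end{enumerate}
\end{example}

\begin{remark}
    \label{remark:sharp}
    The number $d+1$ in Theorem \ref{theorem:regular} is optimal.
    The image of a regular map $K\to\bP^1(K)$ omits at most one point of its closure, so it is never $K\setminus\{0\}$.
    For $d\geq2$, let $H\subset\bP^d$ be a smooth hypersurface of degree $d+1$ with a $K$-point.
    It is not uniruled, and $H(K)$ is Zariski dense in it.
    The set $S=K^d\setminus H(K)$ is a regular image by Corollary \ref{corollary:rational}.
    Suppose that $S=F(K^d)$ with $F$ regular.
    Resolve $F$ to a morphism $\bar F:Y\to\bP^d$ by blowing up smooth centers over its indeterminacy locus.
    The compact set $\bar F(Y(K))$ contains $H(K)$, and $Y(K)\setminus K^d$ lies on finitely many uniruled divisors.
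    One of these divisors must dominate $H$, which is impossible.
\end{remark}

\section{Proof of Theorem \ref{theorem:values}}
\label{section:values}

The function $\beta$ is no longer available for bounding the pushing parameter.
Instead, we arrange that its large values are sent to an unbounded part of $S$.

\begin{proof}[Proof of Theorem \ref{theorem:values}]
    A nonconstant polynomial is unbounded and is not constant on any nonempty open set.
    This proves necessity.

    Conversely, let $S\subset K$ be semialgebraic, unbounded and without isolated points, and let $e$ be as in Definition \ref{definition:semialgebraic}.
    For $y\neq b$ close to a given $b\in K$, the condition $y\in S$ depends only on the class of $y-b$ modulo $e$-th powers.
    For large $y$ it depends only on the class of $y$.
    Set $A_1=\cO$, $A_2=\cO\setminus\{0\}$ and $A_3=\{t\in K:|t|\geq1\}$.
    By \eqref{equation:cosets} and the compactness of $\bP^1(K)$, there are $b_i\in K$, $c_i\in K^\times$ and $j(i)\in\{1,2,3\}$ $(i=0,\ldots,l)$ such that
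    \begin{equation}
        \label{equation:cells}
        S=\bigcup_{i=0}^l\{b_i+c_it^{2e}:t\in A_{j(i)}\},\qquad b_i+c_iu^e\in S\quad(0\neq u\in A_{j(i)}).
    \end{equation}
    Here we have used that no point of $S$ is isolated.
    Since $S$ is unbounded, we may assume $j(0)=3$ and $b_0=0$.

    Choose distinct $\lambda_0,\ldots,\lambda_l\in K$, set $k(\lambda)=\prod_i(\lambda-\lambda_i)$, and choose $b,c,\chi_1,\chi_2,\chi_3\in K[\lambda]$ such that
    \[
        b\equiv b_i\bmod(\lambda-\lambda_i)^{10e},\qquad c(\lambda_i)=c_i,\qquad\chi_j(\lambda_i)=\delta_{j,j(i)}.
    \]
    In the six variables $\lambda,t_1,t_2,t_3,v_1,v_2$, consider the polynomial map
    \[
        g=\bigl(v_1^2-v_1-\varpi t_1^2,\ \ v_2^2-v_2-\varpi t_2^2,\ \ t_2t_3-1,\ \ k(\lambda),\ \ k(\lambda)t_3\bigr).
    \]
    The equation $v^2-v=\varpi t^2$ is solvable for $t\in\cO$ by Hensel's lemma.
    For $t\notin\cO$ we have $|v^2-v-\varpi t^2|>1$ for all $v$, because $\varpi t^2$ has odd negative valuation.
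    For $\eta\in K^\times$ with $|\eta|<1$ and an integer $D\geq1$, define
    \begin{gather*}
        s=N_5(g/\eta),\qquad t=\sum_{j=1}^3\chi_j(\lambda)t_j,\qquad u=t^2-\varpi s^2,\\
        P=b(\lambda)+u^e\bigl(c(\lambda)+c_0(\varpi s^2)^{De}\bigr).
    \end{gather*}
    Then $|g|=|\eta||s|^{1/5}$ and $|u|=\max(|t|^2,|\varpi||s|^2)$.
    We claim that $P(K^6)=S$ if $\eta$ is small and $D$ is large.
    The constants $C$ below do not depend on $\eta$, on $D$ or on the point.

    Suppose that $s=0$, that is, $g=0$.
    Then $\lambda=\lambda_i$ for some $i$ and $P=b_i+c_it_{j(i)}^{2e}$.
    Every $i$ occurs, and $t_{j(i)}$ takes exactly the values in $A_{j(i)}$.
    By \eqref{equation:cells}, $P$ maps $\{s=0\}$ onto $S$.

    Suppose that $0<|s|\leq1$.
    Then $|g|\leq|\eta|<1$, so $t_1,t_2\in\cO$ and $|t_3|\geq1$.
    If $\eta$ is small, the last two components of $g$ show that $|\lambda-\lambda_i||t_3|\leq C|g|$ for some $i$.
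    It follows that $|t-t_{j(i)}|\leq C|\eta|<1$, and hence $0\neq u\in A_{j(i)}$.
    Moreover,
    \[
        |b(\lambda)-b_i|\leq C|\eta|^{10e}|s|^{2e}\leq C|\eta||u|^e,\qquad|c(\lambda)-c_i|\leq C|\eta|.
    \]
    Thus $P=b_i+c_iu^e(1+\xi)$ with $|\xi|\leq C\max(|\eta|,|\varpi|^D)$.
    For small $\eta$ and large $D$, the factor $1+\xi$ is the $e$-th power of a unit, and $P\in S$ by \eqref{equation:cells}.

    Finally, suppose that $|s|>1$.
    Then $|s|\geq|\varpi|^{-1}$, so $|u|\geq|\varpi s^2|\geq|s|$.
    Since $|k(\lambda)|\leq|s|$, both $|b(\lambda)|$ and $|c(\lambda)|$ are at most $C|s|^C$.
    Therefore
    \[
        P=c_0\bigl(u(\varpi s^2)^D\bigr)^e(1+\xi),\qquad|\xi|\leq C|s|^{C-D}.
    \]
    For large $D$, the factor $1+\xi$ is again the $e$-th power of a unit, and $P\in S$ by \eqref{equation:cells} with $i=0$.

    This proves the claim.
    Lemma \ref{lemma:variables} with $d=1$ reduces the number of variables to two.
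\end{proof}

\begin{remark}
    One variable does not suffice in Theorem \ref{theorem:values}, because a nonconstant polynomial in one variable is proper and so has closed image.
    For $n\geq2$, an unbounded semialgebraic subset of $K^n$ with dense interior need not be a polynomial image of any $K^m$, as $\cO\times K^{n-1}$ shows.
    We do not know which conditions at infinity have to be added.
\end{remark}

\end{document}
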